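\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ot}{\otimes}

\title[Pivotal structures of the center: an elementary proof]
{An elementary proof of the classification of \\
pivotal structures of the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shimizu's classification of the pivotal structures of
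the Drinfeld center of a finite tensor category, in its general form for two
tensor autoequivalences. The proof imitates the argument that a character of a
finite-dimensional algebra factors through a matrix block of size one. It needs
no Hopf modules, module categories or Deligne products.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$, whose characteristic will play no
role. On a tensor category $\cC$ over $k$ \cite{EGNO}, taking duals twice is a
tensor autoequivalence. A \emph{pivotal structure} is a monoidal isomorphism
$\id_{\cC} \to (-)^{**}$, and it is what one needs in order to define traces.

For a finite tensor category $\cC$, Shimizu \cite{S-piv} determined all pivotal
structures of the Drinfeld center $\ZC$. Write $I^{\beta} = \beta \ot (-) \ot
\beta^*$, and let $\mathscr{J}$ consist of the pairs $(\beta, j)$ in which
$\beta \in \cC$ is invertible and $j: I^{\beta} \to (-)^{**}$ is a monoidal
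natural transformation. Call $(\beta, j)$ and $(\beta', j')$ equivalent if some
isomorphism $\beta \to \beta'$ carries $j$ to $j'$.

\begin{theorem}[{\cite[Theorem 1.1]{S-piv}}]\label{thm:piv}
For $(\beta, j) \in \mathscr{J}$, the morphisms
\[
M \xrightarrow{\ \id \ot \coev_{\beta}\ } M \ot \beta \ot \beta^*
\xrightarrow{\ \sigma_M(\beta) \ot \id\ } \beta \ot M \ot \beta^*
\xrightarrow{\ j_M\ } M^{**},
\]
where $(M, \sigma_M)$ runs over $\ZC$, form a pivotal structure of $\ZC$. Every
pivotal structure of $\ZC$ arises in this way from exactly one equivalence
class of pairs.
\end{theorem}

Shimizu obtains this from a theorem on two arbitrary tensor autoequivalences
(Theorem~\ref{thm:main} below), and we prove that theorem in full. His proof
works with the comonad $Z = UR$, where $R$ is right adjoint to the forgetful
functor $U: \ZC \to \cC$. It rests on two structure theorems. The object
$\beta$ is found through Lyubashenko's equivalence between $\cC \boxtimes \cC$
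and the category of $Z(\one)$-modules. The transformation $j$ is found through
the fundamental theorem for Hopf modules over a Hopf comonad \cite{BLV}. Two
further computations show that this construction is inverse to the one above.

We know of no other proof in this generality. The classification of ribbon
structures in \cite{S-rib} quotes the theorem. Shimizu and Yadav \cite{SY}
recently proved that the center is fully faithful on the Brauer--Picard
2-groupoid of finite tensor categories, extending the fusion case \cite{ENO};
their paper uses consequences of the theorem as input. One could start instead
from the description of the $\ZC$-module endofunctors of $\cC$ in \cite{EO},
but this moves the work into the theory of exact module categories. Some
hypothesis on $\cC$ is necessary: Halbig and Zorman \cite{HZ} found a rigid
monoidal category whose center has a pivotal structure not induced by any pair.

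Our model is the following way of finding the characters $\omega: A \to k$ of a
finite-dimensional algebra $A$. Some product of annihilators of simple modules
is zero, so $\omega$ kills the annihilator of a simple module $S$. The map
$A \to \mathrm{End}_k(S)$ is onto, so $\omega$ descends to $\mathrm{End}_k(S)$.
This forces $\dim S = 1$. We run these three steps with the whole monoidal
functor $Z$ in place of $A$, and with $S \ot (-) \ot S^*$ in place of
$\mathrm{End}_k(S)$. One factorization then produces $\beta$ and $j$ together,
and the factorization itself says that $(\beta, j)$ induces the given pivotal
structure. Thus both structure theorems and both final computations disappear.
Only the standard facts recalled in Section~\ref{sec:prelim} are assumed.

Several ingredients are not new. The transformation $\chi^{\beta}$, the
reduction to one autoequivalence, and the idea of evaluating on the objects
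$R(V)$ come from \cite{S-piv}. The description of $R$ is dual to that of Day
and Street \cite{DS}; see also \cite{BV}. The density statement,
Lemma~\ref{lem:density}, can be deduced from the exactness results of
\cite{S-end}, and the projectivity behind it is studied in \cite{S-rib}. We
prove all of these directly. Our contribution is the factorization argument of
Lemmas~\ref{lem:nil} and~\ref{lem:factor}.

Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:Z} we construct
$Z$ and prove the density and nilpotence lemmas. Section~\ref{sec:main} states
and proves the general theorem, and Section~\ref{sec:remarks} contains two
remarks on the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoidal categories}

Monoidal categories are taken to be strict. In a tensor product of morphisms,
an object stands for its identity. A \emph{monoidal functor} $T$ has structure
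morphisms $T_2(V,W): T(V) \ot T(W) \to T(V \ot W)$ and $T_0: \one \to T(\one)$;
it is \emph{strong} if they are invertible. We write $\Nat_{\ot}$ for sets of
monoidal natural transformations.

A right adjoint of a strong monoidal functor is monoidal in such a way that the
counit is monoidal \cite{K}. A monoidal natural transformation between strong
monoidal functors on a rigid category is invertible
\cite[Proposition 7.1]{JS}.

The left dual $X^*$ comes with $\ev_X: X^* \ot X \to \one$ and
$\coev_X: \one \to X \ot X^*$, and gives the bijection
\begin{equation}\label{eq:mate}
\Hom(W, Y \ot X^*) \to \Hom(W \ot X, Y), \qquad
f \mapsto (Y \ot \ev_X)(f \ot X).
\end{equation}
The object $X$ is \emph{invertible} if $\ev_X$ and $\coev_X$ are isomorphisms.

\subsection{Finite tensor categories}

From now on $\cC$ is a finite tensor category over $k$. Thus $\cC$ is a rigid
monoidal category with bilinear tensor product and simple unit, and as a linear
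category it is equivalent to the finite-dimensional modules over a
finite-dimensional algebra. We fix a projective generator $P$ and a set $\Irr$
of representatives of the simple objects. The first two facts below are in
\cite[\S1.8]{EGNO}, and the third is in \cite[\S4.2]{EGNO}.
\begin{itemize}
\item[(F1)] Each $S \in \Irr$ has a projective cover $p_S: P_S \to S$. We have
$\Hom(P_S, S) = k p_S$, and $\Hom(P_S, S') = 0$ for $S' \in \Irr$ different
from $S$.
\item[(F2)] Every linear left exact functor from $\cC^{\mathrm{op}}$ to
finite-dimensional vector spaces is representable.
\item[(F3)] The tensor product is exact in each variable. If $Q$ is projective,
then so is $Q \ot X$ for every $X$.
\item[(F4)] A tensor product of nonzero objects, or of nonzero morphisms, is
nonzero.
\end{itemize}
To see (F4), let $X \ne 0$. Then $\ev_X$ is nonzero, hence epic, so $Y$ is a
quotient of $X^* \ot X \ot Y$. This settles the case of objects. For morphisms,
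use that the image of $f \ot g$ is the tensor product of the images, by (F3).

An invertible object is simple, since tensoring with it is an equivalence.

\subsection{The Drinfeld center}\label{subsec:center}

An object of $\ZC$ is a pair $\bM = (M, \sigma_M)$, where
$\sigma_M(X): M \ot X \to X \ot M$ is natural in $X \in \cC$ and satisfies
\begin{equation}\label{eq:half}
\sigma_M(\one) = \id_M, \qquad
\sigma_M(X \ot Y) = (X \ot \sigma_M(Y))(\sigma_M(X) \ot Y).
\end{equation}
By rigidity, such a \emph{half-braiding} is invertible. Morphisms are the
morphisms of $\cC$ that commute with the half-braidings, and
$\sigma_{M \ot N}(X) = (\sigma_M(X) \ot N)(M \ot \sigma_N(X))$. The forgetful
functor $U: \ZC \to \cC$ is faithful and strict monoidal.

Transport of structure along a tensor autoequivalence $F$ of $\cC$ gives a
tensor autoequivalence $\widetilde{F}$ of $\ZC$ with $U\widetilde{F} = FU$. The
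half-braiding $\sigma^F_M$ of $\widetilde{F}(\bM)$ is determined by
\begin{equation}\label{eq:tilde}
F_2(X,M) \circ \sigma^F_M(F(X)) = F(\sigma_M(X)) \circ F_2(M,X)
\qquad (X \in \cC).
\end{equation}
This construction is functorial: $\widetilde{GF} = \widetilde{G}\widetilde{F}$,
and each $\theta \in \Nat_{\ot}(F,G)$ gives
$\widetilde{\theta} \in \Nat_{\ot}(\widetilde{F}, \widetilde{G})$ with
components $\theta_M$.

\subsection{Conjugation functors}

For any $X \in \cC$, invertible or not, the functor $I^X = X \ot (-) \ot X^*$
is monoidal, with $I^X_2(V,W) = X \ot V \ot \ev_X \ot W \ot X^*$ and
$I^X_0 = \coev_X$. If $X$ is invertible, then $I^X$ is a tensor
autoequivalence. For $\bM \in \ZC$ put
\[
\chi^X_{\bM} = (\sigma_M(X) \ot X^*)(M \ot \coev_X): M \to I^X(M).
\]
We have
\begin{gather}
(X \ot M \ot \ev_X)(\chi^X_{\bM} \ot X) = \sigma_M(X), \label{eq:chi1} \\
(\ev_X \ot M \ot X^*)(X^* \ot \chi^X_{\bM})\, \sigma_M(X^*) = \id_{M \ot X^*}.
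\label{eq:chi2}
\end{gather}
The first equation follows from a zigzag identity. By \eqref{eq:half}, the left
side of the second is
$\bigl( (\ev_X \ot M)\sigma_M(X^* \ot X) \ot X^* \bigr)(M \ot X^* \ot \coev_X)$.
Naturality gives $(\ev_X \ot M)\sigma_M(X^* \ot X) = M \ot \ev_X$, and the
other zigzag identity applies.

By \eqref{eq:chi1},
\[
I^X_2(M,N)(\chi^X_{\bM} \ot \chi^X_{\bN})
= (\sigma_M(X) \ot N \ot X^*)(M \ot \chi^X_{\bN}) = \chi^X_{\bM \ot \bN}.
\]
Also $\chi^X_{\one} = \coev_X$, so $\chi^X \in \Nat_{\ot}(U, I^X U)$.

\begin{remark}\label{rem:dual}
The left dual of $\bM$ in $\ZC$ is $M^*$ with the half-braiding
\[
\sigma_{M^*}(Y) = (\ev_M \ot Y \ot M^*)(M^* \ot \sigma_M(Y)^{-1} \ot M^*)
(M^* \ot Y \ot \coev_M).
\]
Inserting the formula for $\sigma_M(X^*)^{-1}$ given by \eqref{eq:chi2}, we get
$\sigma_{M^*}(X^*) = \sigma_M(X)^*$, where the dual of a tensor product is
identified as usual. Hence $\sigma_{M^{**}}(X^{**}) = \sigma_M(X)^{**}$. By
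\eqref{eq:tilde}, the double dual functor of $\ZC$ is therefore $\widetilde{G}$
for $G = (-)^{**}$.
\end{remark}

The next lemma says that a matrix algebra with a character has size one.

\begin{lemma}\label{lem:inv}
Let $S$ be a simple object. Suppose that $q: S \ot S^* \to \one$ satisfies
$q \circ \coev_S = \id_{\one}$ and $q \circ (S \ot \ev_S \ot S^*) = q \ot q$.
Then $S$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{eq:mate}, $q = \ev_{S^*}(r \ot S^*)$ for some $r: S \to S^{**}$.
Since $q \ne 0$ and $S$ is simple, $r$ is monic. So a morphism $f: W \to S$ is
determined by $q(f \ot S^*) = \ev_{S^*}(rf \ot S^*)$. The morphisms
$f = S \ot \ev_S$ and $f = q \ot S$ both give $q \ot q$, so they are equal.
Consequently
\[
\coev_S \circ q = (q \ot S \ot S^*)(S \ot S^* \ot \coev_S)
= (S \ot \ev_S \ot S^*)(S \ot S^* \ot \coev_S) = \id.
\]
Thus $\coev_S$ and $q$ are isomorphisms, and so is $S \ot \ev_S = q \ot S$. By
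(F3) and (F4), the kernel and cokernel of $\ev_S$ vanish.
\end{proof}

\section{The right adjoint of the forgetful functor}\label{sec:Z}

\subsection{Construction}

Fix $V \in \cC$. A natural transformation $W \ot (-) \to (-) \ot V$ is
determined by its component at $P$, because every object is a quotient of some
$P^{\oplus m}$. So the functor $W \mapsto \Nat(W \ot (-), (-) \ot V)$ has
finite-dimensional values. It is left exact by (F3). By (F2), there are an
object $Z(V)$ and a natural transformation $a_V(X): Z(V) \ot X \to X \ot V$
such that the map
\begin{equation}\label{eq:rep}
\begin{gathered}
\Hom(W, Y \ot Z(V)) \to \Nat(W \ot (-),\, Y \ot (-) \ot V), \\
u \mapsto \hat{u}, \qquad \hat{u}(X) = (Y \ot a_V(X))(u \ot X),
\end{gathered}
\end{equation}
is bijective for $Y = \one$ and all $W$. It is then bijective for all $Y$,
since $Y^* \ot (-)$ is left adjoint to $Y \ot (-)$. Put
$\varepsilon_V = a_V(\one): Z(V) \to V$.

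\begin{lemma}[cf.\ \cite{DS,BV}]\label{lem:R}
The object $Z(V)$ has a half-braiding $\sigma$ with
$a_V(X) = (X \ot \varepsilon_V)\sigma(X)$, and $R(V) = (Z(V), \sigma)$ defines
a right adjoint of $U$ with counit $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\sigma(Y): Z(V) \ot Y \to Y \ot Z(V)$ correspond to $a_V(Y \ot -)$ under
\eqref{eq:rep}:
\[
(Y \ot a_V(X))(\sigma(Y) \ot X) = a_V(Y \ot X).
\]
The case $X = \one$ is the stated formula. Since \eqref{eq:rep} is injective,
$\sigma$ is natural and $\sigma(\one) = \id$. Both $\sigma(Y \ot Y')$ and
$(Y \ot \sigma(Y'))(\sigma(Y) \ot Y')$ correspond to $a_V(Y \ot Y' \ot -)$, so
$\sigma$ is a half-braiding.

Let $\bM \in \ZC$. By \eqref{eq:rep}, a morphism $u: M \to Z(V)$ commutes with
the half-braidings if and only if
\[
\hat{u}(Y \ot X) = (Y \ot \hat{u}(X))(\sigma_M(Y) \ot X)
\qquad (X, Y \in \cC).
\]
This holds if and only if $\hat{u}(Y) = (Y \ot f)\sigma_M(Y)$ for some
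$f: M \to V$ and all $Y$: take $X = \one$ for one direction, and use
\eqref{eq:half} for the other. Necessarily
$f = \hat{u}(\one) = \varepsilon_V u$. Hence $u \mapsto \varepsilon_V u$ is a
bijection $\Hom_{\ZC}(\bM, R(V)) \to \Hom_{\cC}(M, V)$.
\end{proof}

It follows that $R$ and $Z = UR$ are monoidal functors and that
$\varepsilon: Z \to \id_{\cC}$ is monoidal. For a monoidal functor
$T: \cC \to \cC$ we therefore have a map
\begin{equation}\label{eq:flat}
\Nat_{\ot}(U, TU) \to \Nat_{\ot}(Z, T), \qquad
h \mapsto h^{\flat}, \qquad h^{\flat}_V = T(\varepsilon_V) \circ h_{R(V)}.
\end{equation}
This map is injective. Indeed, if $\eta$ is the unit of the adjunction, then
\[
h^{\flat}_M \circ \eta_{\bM}
= T(\varepsilon_M \circ \eta_{\bM}) \circ h_{\bM} = h_{\bM}.
\]

For $X \in \cC$ we put
\[
\pi^X = (\chi^X)^{\flat} \in \Nat_{\ot}(Z, I^X).
\]
By \eqref{eq:chi1} and Lemma~\ref{lem:R}, the bijection \eqref{eq:mate} sends
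$\pi^X_V$ to $a_V(X)$. So for every $u: W \to Z(V)$ it sends
$\pi^X_V \circ u$ to $\hat{u}(X)$.

\subsection{Density}

\begin{lemma}\label{lem:density}
For every $V \in \cC$, the following morphism is epic:
\[
(\pi^S_V)_{S \in \Irr}: Z(V) \to \bigoplus_{S \in \Irr} S \ot V \ot S^*.
\]
\end{lemma}

\begin{proof}
It suffices to lift every morphism from a projective object $Q$ to the direct
sum. By \eqref{eq:mate} and \eqref{eq:rep}, we must show that every family
$g_S: Q \ot S \to S \ot V$ ($S \in \Irr$) extends to a natural transformation
$Q \ot (-) \to (-) \ot V$.

Consider the exact functor
\[
E: \cC \to \cC, \qquad
E(X) = \bigoplus_{S \in \Irr} \Hom(P_S, X) \ot_k (Q \ot S).
\]
By (F1), the basis vector $p_S$ identifies $E(S)$ with $Q \ot S$. If
$T: \cC \to \cC$ is linear and exact, then every family
$t_S: Q \ot S \to T(S)$ extends to a natural transformation $E \to T$. Indeed,
$Q \ot S$ is projective, so $t_S = T(p_S)\, t'_S$ for some
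$t'_S: Q \ot S \to T(P_S)$. The linear maps
\[
\Hom(P_S, X) \to \Hom(Q \ot S, T(X)), \qquad f \mapsto T(f)\, t'_S,
\]
then define the extension.

Apply this twice. The family $(g_S)$ extends to $g: E \to (-) \ot V$, and the
family of identities extends to $e: E \to Q \ot (-)$. The transformation $e$ is
invertible on simple objects. Both functors are exact, so $e$ is invertible on
all objects, by the five lemma and induction on length. Now $g \circ e^{-1}$ is
the required transformation.
\end{proof}

\subsection{Nilpotence}

We say that $u: W \to Z(V)$ \emph{annihilates} an object $X$ if
$\pi^X_V \circ u = 0$, or equivalently if $\hat{u}(X) = 0$. The \emph{product}
of $u$ and $v: W' \to Z(V')$ is
\[
u \cdot v = Z_2(V,V') \circ (u \ot v): W \ot W' \to Z(V \ot V').
\]
Longer products are bracketed from the left. Since $\pi^X$ is monoidal, we have
$\pi^X_{V \ot V'} \circ (u \cdot v) = I^X_2(V,V')(\pi^X_V u \ot \pi^X_{V'} v)$.
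Under \eqref{eq:mate} this becomes
\begin{equation}\label{eq:product}
\widehat{u \cdot v}\,(X) = (\hat{u}(X) \ot V')(W \ot \hat{v}(X)).
\end{equation}

\begin{lemma}\label{lem:nil}
Let $0 = X_0 \subset X_1 \subset \dots \subset X_n = P$ be a composition
series. If $u_i: W_i \to Z(V_i)$ annihilates $X_i / X_{i-1}$ for
$i = 1, \dots, n$, then $u_1 \cdot u_2 \cdots u_n = 0$.
\end{lemma}

\begin{proof}
Let $Y \subset X$, and suppose that $u$ annihilates $Y$ and $v$ annihilates
$X/Y$. By naturality and (F3), $\hat{v}(X)$ factors through $Y \ot V'$, while
$\hat{u}(X)$ vanishes on $W \ot Y$. By \eqref{eq:product}, $u \cdot v$
annihilates $X$. By induction, $w = u_1 \cdots u_n$ annihilates $P$. Since
$\hat{w}$ is determined by its component at $P$, we get $\hat{w} = 0$, and so
$w = 0$.
\end{proof}

\section{Pivotal structures of the center}\label{sec:main}

\subsection{Main result}

Let $F$ and $G$ be tensor autoequivalences of $\cC$. Let $\mathscr{J}(F,G)$
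consist of the pairs $(\beta, j)$ with $\beta \in \cC$ invertible and
$j \in \Nat_{\ot}(I^{\beta}F, G)$. We write $(\beta, j) \sim (\beta', j')$ if,
for some isomorphism $c: \beta \to \beta'$,
\[
j'_V = j_V \circ (c^{-1} \ot F(V) \ot c^*) \qquad (V \in \cC).
\]

\begin{theorem}[{\cite[Theorem 4.1]{S-piv}}]\label{thm:main}
The formula
\[
\Phi(\beta, j)_{\bM} = j_M \circ \chi^{\beta}_{\widetilde{F}(\bM)}
= j_M \circ (\sigma^F_M(\beta) \ot \beta^*) \circ (F(M) \ot \coev_{\beta})
\]
defines a bijection
$\Phi: \mathscr{J}(F,G)/\mathord{\sim} \to
\Nat_{\ot}(\widetilde{F}, \widetilde{G})$.
\end{theorem}

By Remark~\ref{rem:dual}, Theorem~\ref{thm:piv} is the case $F = \id_{\cC}$,
$G = (-)^{**}$. The next two subsections are formal and follow
\cite[\S\S4.4--4.5]{S-piv}. Bijectivity is proved in \S\ref{subsec:bij}.

\subsection{The map $\Phi$ is well defined}

Let $\beta$ be invertible, and write $I = I^{\beta}$ and
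$\chi = \chi^{\beta}_{\bM}$. By \eqref{eq:tilde}, $\chi$ is a morphism
$\bM \to \widetilde{I}(\bM)$ in $\ZC$ provided that, for all $X$,
\[
I(\sigma_M(X)) \circ I_2(M,X) \circ (\chi \ot I(X))
= I_2(X,M) \circ (I(X) \ot \chi) \circ \sigma_M(I(X)).
\]
Both sides equal $\sigma_M(\beta \ot X) \ot \beta^*$: the left by
\eqref{eq:chi1} and \eqref{eq:half}, the right by \eqref{eq:half} and
\eqref{eq:chi2}. Thus $\chi^{\beta} \in \Nat_{\ot}(\id_{\ZC}, \widetilde{I})$,
and $\Phi(\beta, j) = \widetilde{j} \circ \chi^{\beta}\widetilde{F}$ lies in
$\Nat_{\ot}(\widetilde{F}, \widetilde{G})$.

For an isomorphism $c: \beta \to \beta'$, naturality of $\sigma_M$ gives
\begin{equation}\label{eq:c}
\chi^{\beta}_{\bM} = (c^{-1} \ot M \ot c^*) \circ \chi^{\beta'}_{\bM}
\qquad (\bM \in \ZC).
\end{equation}
Hence equivalent pairs have the same image under $\Phi$.

\subsection{Reduction to $F = \id_{\cC}$}

Choose a tensor autoequivalence $H$ and a monoidal isomorphism
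$\theta: HF \to G$. Since $F$ and $\widetilde{F}$ are equivalences, the maps
\begin{align*}
\mathscr{J}(\id_{\cC}, H)/\mathord{\sim} &\to \mathscr{J}(F,G)/\mathord{\sim},
& (\beta, j) &\mapsto (\beta, \theta \circ jF), \\
\Nat_{\ot}(\id_{\ZC}, \widetilde{H}) &\to
\Nat_{\ot}(\widetilde{F}, \widetilde{G}),
& h &\mapsto \widetilde{\theta} \circ h\widetilde{F}
\end{align*}
are bijective. They commute with $\Phi$, because
$\Phi(\beta, \theta \circ jF)_{\bM} =
\theta_M \circ \Phi(\beta, j)_{\widetilde{F}(\bM)}$ by definition. So we may
assume that $F = \id_{\cC}$.

\subsection{Bijectivity of $\Phi$}\label{subsec:bij}

\begin{lemma}\label{lem:factor}
Every $\omega \in \Nat_{\ot}(Z, G)$ has the form
$\omega = j \circ \pi^{\beta}$ for a pair
$(\beta, j) \in \mathscr{J}(\id_{\cC}, G)$, and this pair is unique up to
$\sim$.
\end{lemma}

\begin{proof}
\emph{Existence.} For $u: W \to Z(V)$ write $\omega(u) = \omega_V \circ u$.
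Since $\omega$ is monoidal,
$\omega(u \cdot v) = G_2 \circ (\omega(u) \ot \omega(v))$. As $G_2$ is
invertible, (F4) shows that this is nonzero whenever $\omega(u)$ and
$\omega(v)$ are nonzero.

There is an $S \in \Irr$ such that $\omega(u) = 0$ for all $V$ and all
$u: W \to Z(V)$ annihilating $S$. Otherwise we could choose the $u_i$ in
Lemma~\ref{lem:nil} with $\omega(u_i) \ne 0$ for each $i$. Then
$\omega(u_1 \cdots u_n) \ne 0$, although $u_1 \cdots u_n = 0$.

In particular, $\omega_V$ vanishes on the kernel of $\pi^S_V$ for every $V$. By
Lemma~\ref{lem:density}, $\pi^S_V$ is epic. So
$\omega_V = j_V \circ \pi^S_V$ for a unique $j_V: I^S(V) \to G(V)$. The family
$j$ is natural and monoidal, because $\omega$ and $\pi^S$ are, and because the
epimorphisms $\pi^S_V$ and $\pi^S_V \ot \pi^S_{V'}$ can be cancelled. Hence
$q = G_0^{-1} \circ j_{\one}$ satisfies the hypotheses of Lemma~\ref{lem:inv},
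and $\beta = S$ is invertible.

\emph{Uniqueness.} Suppose that
$j \circ \pi^{\beta} = j' \circ \pi^{\beta'}$. If the simple objects $\beta$
and $\beta'$ were not isomorphic, we could take both to lie in $\Irr$, and
$(\pi^{\beta}_{\one}, \pi^{\beta'}_{\one}):
Z(\one) \to I^{\beta}(\one) \oplus I^{\beta'}(\one)$ would be epic by
Lemma~\ref{lem:density}. Its composite with $(j_{\one}, -j'_{\one})$ is zero,
so $j_{\one} = 0$. This contradicts $j_{\one} \circ \coev_{\beta} = G_0$.

So there is an isomorphism $c: \beta \to \beta'$. By \eqref{eq:c},
\[
j'_V \circ \pi^{\beta'}_V = j_V \circ \pi^{\beta}_V
= j_V \circ (c^{-1} \ot V \ot c^*) \circ \pi^{\beta'}_V.
\]
Cancelling the epimorphism $\pi^{\beta'}_V$ gives
$(\beta, j) \sim (\beta', j')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F = \id_{\cC}$. Applying $U$, we regard
$\Nat_{\ot}(\id_{\ZC}, \widetilde{G})$ as a subset of $\Nat_{\ot}(U, GU)$. For
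$(\beta, j) \in \mathscr{J}(\id_{\cC}, G)$, naturality of $j$ gives
\[
\Phi(\beta, j)^{\flat}_V
= G(\varepsilon_V) \circ j_{Z(V)} \circ \chi^{\beta}_{R(V)}
= j_V \circ I^{\beta}(\varepsilon_V) \circ \chi^{\beta}_{R(V)}
= j_V \circ \pi^{\beta}_V.
\]
Let $h \in \Nat_{\ot}(\id_{\ZC}, \widetilde{G})$. Since \eqref{eq:flat} is
injective, $h = \Phi(\beta, j)$ if and only if
$h^{\flat} = j \circ \pi^{\beta}$. By Lemma~\ref{lem:factor}, exactly one
equivalence class of pairs satisfies this equation.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Weaker hypotheses}

In \S\ref{subsec:bij} we used only that $G$ is a strong monoidal functor and
that $h \in \Nat_{\ot}(U, GU)$. The proof therefore gives slightly more. For
every strong monoidal functor $G: \cC \to \cC$, the assignment
$(\beta, j) \mapsto jU \circ \chi^{\beta}$ is a bijection from
$\mathscr{J}(\id_{\cC}, G)/\mathord{\sim}$, defined as before, onto
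$\Nat_{\ot}(U, GU)$. In particular, if $GU \cong U$ as monoidal functors, then
$G$ is isomorphic to conjugation by an invertible object.

\subsection{The Hopf algebra case}

If $\cC$ is the category of finite-dimensional modules over a
finite-dimensional Hopf algebra $A$, then $Z(\one)$ is $A$ with the adjoint
action, and $\pi^X_{\one}$ is the representation $A \to \mathrm{End}_k(X)$. For
$V = \one$, Lemma~\ref{lem:density} is the density theorem. For $V_i = \one$,
Lemma~\ref{lem:nil} is the usual argument for the nilpotence of the Jacobson
radical. These special cases suffice to find $\beta$. It is by letting $V$ and
the $V_i$ vary that the same argument also finds $j$.

\end{document}
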